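\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\V}{\mathcal{V}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Growth of the Mahler measure of the colored Jones polynomials
of the figure-eight knot}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We locate zeros of the $N$-th colored Jones polynomial of the
figure-eight knot near roots of unity of all orders up to almost $N$.
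We deduce that its logarithmic Mahler measure is asymptotic to
$(\log N)^2$ times an explicit integral of cone-manifold volumes. This
solves a problem of H.~Murakami and disproves the formula he suggested.
\end{abstract}

\section{Introduction}

Let $J_{K,N}(q)$ be the $N$-dimensional colored Jones polynomial of a
knot $K$, equal to $1$ for the unknot. Write $e(u)=e^{2\pi iu}$ and let
\begin{equation}
  \m(f)=\int_0^1\log|f(e(\theta))|\,d\theta
\end{equation}
be the logarithmic Mahler measure of a Laurent polynomial $f$. The
volume conjecture \cite{Kashaev,MM} concerns $\log|J_{K,N}|$ at the
single point $e(1/N)$. In 2002 H.~Murakami turned to its mean over the
whole circle.

\begin{prob}[Murakami \cite{Murakami}]\label{prob}
Determine the asymptotic behavior of $\m(J_{K,N})$ as $N\to\infty$, in
particular for the figure-eight knot $E$.
\end{prob}

From numerical experiments and a calculation which he marks as
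non-rigorous, he arrived at the tentative answer
\begin{equation}\label{eqn:guess}
  2\pi\lim_{N\to\infty}\frac{\m(J_{E,N})}{\log N}=1.450191516\ldots.
\end{equation}
To our knowledge, even the order of growth has remained undetermined.
The exponential bounds of Garoufalidis and L\^e \cite{GL} give
$\m(J_{K,N})=O(N)$. The convergence theorems of Champanerkar and Kofman
\cite{CK} keep the color fixed and twist the knot. Building on the
modularity discovered by Zagier \cite{Zagier}, Bettin and Drappeau
\cite{BD} and Aistleitner and Borda \cite{AB} related the size of the
Kashaev invariant of $E$ at a root of unity to the partial quotients of
its argument. That invariant is a sum of positive terms. In Problem
\ref{prob} the terms change sign, and the cancellation affects the
answer.

In this article we solve the problem for $E$. The answer involves
\begin{equation}
  V(\alpha)=\int_\alpha^{2\pi/3}\arccosh(1+\cos t-\cos2t)\,dt,
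  \qquad
  \V=\int_0^{2\pi/3}V(\alpha)\,d\alpha\approx2.39 .
\end{equation}
Recall from \cite{MR} that $V(\alpha)$ is the volume of the hyperbolic
cone-manifold with underlying space $S^3$ and cone angle $\alpha$ along
$E$. We set $V(\alpha)=0$ for $\alpha>2\pi/3$.

The article is arranged as follows. Section \ref{sec:calc} describes the
terms of $J_{E,N}$ near a root of unity. In Section \ref{sec:all} we
prove a bound valid for all knots.

\begin{thm}\label{thm:all}
There is an absolute constant $C$ such that
$\m(J_{K,N})\le Cn(\log N)^2$ for all $N\ge2$ and every knot $K$ having
a diagram with $n$ crossings.
\end{thm}

In Section \ref{sec:zeros} we find zeros of $J_{E,N}$ inside the unit
disc. Let $\Sigma=\{0<\re X<\frac12,\ \im X>0\}$, let $\|u\|$ be the
distance from $u$ to $\Z$, and for a reduced fraction $p/c$ put
\begin{equation}
  S(p/c)=\log2c+\sum_{0<r<c}\frac1{r\|rp/c\|}.
\end{equation}

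\begin{thm}\label{thm:zeros}
There are an analytic arc $\Gamma\subset\Sigma$ and a positive measure
$\mu$ on $\Gamma$, with $\int\im X\,d\mu=\V/(4\pi^3)$, having the
following property. Let $N$, $p/c$ and a positive integer $l$ vary along
a sequence, put $a=N/(cl)$, and suppose that $l\to\infty$ and
$S(p/c)+\log N=o(a)$. Then the zeros of
\begin{equation}
  X\mapsto J_{E,N}\Big(e\Big(\frac pc+\frac{l+X}{Nc}\Big)\Big),
\end{equation}
each given mass $1/a$, converge weakly to $\mu$ in a neighborhood of
$\Gamma$.
\end{thm}

The main theorem is proved in Section \ref{sec:main}, and the last
section contains a conjecture.

\begin{thm}\label{thm:main}
For the figure-eight knot,
\begin{equation}\label{eqn:main}
  \lim_{N\to\infty}\frac{\m(J_{E,N})}{(\log N)^2}=\frac{3\V}{\pi^4}.
\end{equation}
In particular, the limit in \eqref{eqn:guess} is infinite.
\end{thm}

\begin{rem}
The calculation behind \eqref{eqn:guess} extends to the whole circle a
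pattern observed near $q=1$. In fact a fraction $p/c$ typically
contributes $\V\pi^{-2}c^{-2}\log(N/c)$, and the sum over all fractions
supplies a second logarithm.
\end{rem}

\begin{rem}
For a torus knot, Morton's formula \cite{Morton} writes
$(q^{N/2}-q^{-N/2})J_{K,N}$ as a sum of $2N$ signed monomials, so
$0\le\m(J_{K,N})\le\log2N$. Also $\m(J_{K,N})$ is additive under
connected sum. Hence $\m(J_{K,N})/(\log N)^2$ tends to a fixed positive
multiple of the simplicial volume for every connected sum of torus knots
and figure-eight knots.
\end{rem}

\section{Calculation near a root of unity}\label{sec:calc}

Write $J_N=J_{E,N}$. The formula of Habiro and L\^e (see
\cite{Murakami}) reads
\begin{equation}\label{eqn:habiro}
  J_N=\sum_{k\ge0}f_k,\qquad f_k=\prod_{j=1}^kb(q^j),\qquad
  b(z)=x+\frac1x-z-\frac1z=\frac{(1-xz)(1-x/z)}x,
\end{equation}
where $x=q^N$. Note that $f_k=0$ for $k\ge N$.

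Throughout this section we follow a sequence of triples $(p/c,a,h)$,
with $a>0$ and $h\in\C$, such that
\begin{equation}\label{eqn:regime}
  a\to\infty,\qquad ah\to1,\qquad S(p/c)=o(a).
\end{equation}
We put $\zeta=e(p/c)$ and $q=\zeta e(h/c^2)$, and let $x$ be any number
with $x^c=e(X)$. We use the coordinate
\begin{equation}
  z=\omega\,e(s/c),\qquad\omega^c=1,
\end{equation}
in which $z\mapsto q^cz$ becomes $s\mapsto s+h$. The numbers $h$ and $x$
may depend holomorphically on $X$. All estimates are uniform in $\omega$
and locally uniform in $X$ and $s$. The letter $\eta$ denotes a small
positive constant, which may change between occurrences.

\begin{lem}\label{lem:block}
Let $|v|^c$ stay in a compact subset of $(0,\infty)$. There is
$j_0\in\{1,\dots,c\}$ such that
\begin{equation}\label{eqn:block}
  \prod_{j=1}^c(1-vq^j)=\big(1-(vq^{j_0})^c\big)(1+o(1)).
\end{equation}
Moreover, for $0\le k\le c$,
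\begin{equation}\label{eqn:partial}
  e^{-o(a)}\,|1-vq^{j_0}|\le\prod_{j=1}^k|1-vq^j|\le e^{o(a)}.
\end{equation}
\end{lem}

\begin{proof}
Choose $j_0$ to minimize $|1-vq^j|$, and put $v'=vq^{j_0}$. For
$j\ne j_0$ we have $2|1-vq^j|\ge|v'-vq^j|\gg\|(j-j_0)p/c\|$, so
\begin{equation}
  \sum_{j\ne j_0}|1-vq^j|^{-1}\ll c\log2c .
\end{equation}
Replacing $vq^j$ by $v'\zeta^{j-j_0}$ moves it by $O(1/(ca))$. This
changes the product by a factor $1+O(a^{-1}\log2c)$, which gives
\eqref{eqn:block}.

Now replace $vq^j$ by $v''\zeta^j$, where $v''=e^{-1/c}v/|v|$. Each
point moves by $O(1/c)$, and $\sum_j|1-v''\zeta^j|^{-1}\ll c\log2c$.
Apart from the factor $j_0$, the logarithm of the partial product
therefore changes by $O(\log2c)$. Finally,
\begin{equation}
  \Big|\sum_{j=1}^k\log(1-v''\zeta^j)\Big|
  \le\sum_{r\ge1}\frac{e^{-r/c}}r\min\big(c,\|rp/c\|^{-1}\big)
  \ll S(p/c).
\end{equation}
This proves \eqref{eqn:partial}.
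\end{proof}

We group the terms of \eqref{eqn:habiro} into blocks of length $c$. Put
\begin{equation}
  A(s)=\prod_{j=1}^cb(q^jz),\qquad
  I(s)=\sum_{k=0}^{c-1}\prod_{j=1}^kb(q^jz).
\end{equation}
If $z=q^k$, then $f_{k+c}=A(s)f_k$ and $f_k+\dots+f_{k+c-1}=I(s)f_k$. By
the lemma,
\begin{equation}\label{eqn:AB}
\begin{split}
  A(s)\to B(s)&=2\cos2\pi X-2\cos2\pi s=4\sin\pi(s-X)\sin\pi(s+X),\\
  |I(s)|&\le e^{o(a)}.
\end{split}
\end{equation}
Away from the zeros of $B$, every product occurring in $I$ has modulus
$e^{o(a)}$.

To interpolate the terms we use a truncated form of N\"orlund's sum
\cite{Norlund}.

\begin{lem}\label{lem:sum}
Suppose that holomorphic functions $G$ converge uniformly to $\Phi$ on a
neighborhood of a closed rectangle with sides parallel to the axes. Then
there are holomorphic functions $\varphi$ on a smaller neighborhood with
\begin{equation}
  \varphi(s+h)-\varphi(s)=G'(s),\qquad\varphi/a\to\Phi .
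\end{equation}
They depend holomorphically on $X$ if $G$ and $h$ do.
\end{lem}

\begin{proof}
Fix a point below the rectangle and a point above it, and put
\begin{equation}
  \varphi(s)=\frac1{2\pi i}\int
  \frac{(\pi/h)^2\,G(w)}{\sin^2(\pi(w-s)/h)}\,dw,
\end{equation}
along a path from the first point to the second which crosses the row of
poles between $s-h$ and $s$. The residue at $w=s$ is $G'(s)$, which
gives the difference equation. Near $s$ take the path $w=s-h/2+iht$. The
rest of the path contributes $O(e^{-\eta a})$, and
$\int_\R\cosh^{-2}\pi t\,dt=2/\pi$. Hence $\varphi=G/h+O(1)$.
\end{proof}

From now on write $X=\xi+iy$ and $s=\sigma+it$. For $w=u+iv$ put
\begin{equation}
  \lambda(w)=\pi\big(u-\tfrac12\big)|v|
  -\frac1{2\pi}\sum_{n\ge1}\frac{e^{-2\pi n|v|}\sin2\pi nu}{n^2}.
\end{equation}
For $|u|<1$ this is the real part of a primitive of $\log(2\sin\pi w)$,
with a cut along $(-1,0]$. Thus $\partial_u\lambda=\log|2\sin\pi w|$ and
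$\partial_v\lambda=-\beta(w)$, where the argument $\beta(w)$ of
$\sin\pi w$ satisfies
\begin{equation}\label{eqn:arg}
  |\beta|<\tfrac\pi2\quad(0<u<1),\qquad
  \tfrac\pi2<\pm\beta<\tfrac{3\pi}2\quad(-1<u<0,\ \pm v>0).
\end{equation}
For $0<\xi<\frac12$, $y\ge0$ and $|\sigma|\le\frac12$ define the heights
\begin{equation}
  g(s)=\lambda(s-X)+\lambda(s+X)+\pi y,\qquad
  g_1(s)=g(s)+2\pi\max(-y-t,0).
\end{equation}
Then $\partial_\sigma g=\log|B|$. For $\sigma>\xi$, the function $g$ is
the real part of a primitive of the principal logarithm $\Log B$. The
series for $\lambda$ gives
\begin{align}
  g(s)+g(-s)&=-2\pi\max(|t|-y,0),\label{eqn:odd}\\
  g(s)&=\pi(2\sigma-1)|t|+O(1).\label{eqn:far}
\end{align}
In particular $g_1(s)=-g(-s)$ for $t\le y$. On the line $\sigma=\frac12$
we have $\im B\le0$, so $g$ is nondecreasing in $t$. Its limits as
$t\to\pm\infty$ yield
\begin{equation}\label{eqn:half}
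  \pi y(1-2\xi)\le g(\tfrac12+it)\le\pi y(1+2\xi).
\end{equation}

Fix a large $Y$, and work in a neighborhood of the rectangle
$|\sigma|\le\frac12$, $|t|\le Y$. There $A$ has exactly two zeros
$s_\pm=\pm X+o(1)$. Put $u_\pm=(s-s_\pm)/h$. Let $s_*=iy+o(1)$ be given,
and put $\Lambda=s_*+h\Z$.

\begin{lem}\label{lem:M}
There is a meromorphic solution of $M(s+h)=A(s)M(s)$ with the following
properties, where $M_1=(1-e(u_-))M$.
\begin{enumerate}
\item[(a)] The poles of $M_1$ are simple and lie in $\Lambda$. Any other
pole of $M$ is within $o(1)$ of the ray $-X-\R_{\ge0}$. We have
$|\Res_{s_*}M|=e^{ag(iy)+o(a)}$.
\item[(b)] At distance at least $|h|/4$ from $\Lambda$ we have
$|M_1|\le e^{ag_1+o(a)}$. If also the distance from the ray is bounded
below, then $|M|\le e^{ag+o(a)}$.
\item[(c)] If $s_*\in s_++h\Z$, then $M$ may be taken to depend
holomorphically on $X$. In this case $|M|=e^{ag+o(a)}$ on compact
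subsets of $\{\sigma>\xi\}$, and $|M_1|=e^{ag_1+o(a)}$ on compact
subsets of $\{\sigma<-\xi,\ t<y\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:sum} with $G'=\log\big(A/((s-s_+)(s-s_-))\big)$,
and put
\begin{equation}
  M=e^{\varphi}\,h^{u_++u_-}\,
  \frac{\pi\,\Gamma(u_-)}{\Gamma(1-u_+)\,\sin(\pi(s-s_*)/h)},
\end{equation}
where $\Gamma(\cdot)$ is the gamma function. The difference equation and
the location of the poles follow at once. In case (c) the last fraction
equals $\pm\Gamma(u_+)\Gamma(u_-)$, and we drop the sign.

For $w=hu$ away from the negative axis, Stirling's formula gives
$|h^u\Gamma(u)|=\exp(a\re(w\Log w-w)+o(a))$. Together with the
reflection formula it also gives, for all bounded $w$,
\begin{equation}
  |h^u/\Gamma(1-u)|\le
  \exp\big(a\re(w\Log w-w)+\pi a|\im w|+o(a)\big),
\end{equation}
with equality away from the positive axis. At distance at least $|h|/4$
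from $\Lambda$, the sine has modulus $\exp(\pi a|t-y|+o(a))$. Finally,
$(1-e(u))\Gamma(u)=-2\pi i\,e^{\pi iu}/\Gamma(1-u)$. All the estimates
follow, once the branch of $G'$ and the additive constant in $G$ are
chosen to match $g$.
\end{proof}

The map $s\mapsto\cos2\pi s$ takes $\Sigma$ conformally onto the lower
half-plane, and extends to a homeomorphism of the closures. So for
$X\in\overline\Sigma$ there is a unique $s_0\in\overline\Sigma$ with
$B(s_0)=1$. Put
\begin{equation}
  H(X)=g(s_0),
\end{equation}
defined on the vertical sides of $\Sigma$ by the same formula.

\begin{lem}\label{lem:H}
The function $H$ is harmonic in $\Sigma$, and
$H(\xi)=-V(2\pi\xi)/(2\pi)$ for $0\le\xi\le\frac12$. Its zero set
$\Gamma\subset\Sigma$ is an analytic arc on which $\nabla H\ne0$, and
\begin{equation}\label{eqn:moment}
  \int_\Gamma y\,|\nabla H|\,|dX|=\frac{\V}{4\pi^2}.
\end{equation}
\end{lem}

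\begin{proof}
Since $s_0$ is a critical point, $H$ is the real part of a holomorphic
function with derivative
\begin{equation}
  \Log\sin\pi(s_0+X)-\Log\sin\pi(s_0-X)-\pi i .
\end{equation}
The two sines have product $\frac14$ and nonnegative real parts, so $H$
is $C^1$ on $\overline\Sigma$. Their quotient $L$ satisfies
$L+L^{-1}=2(1+\cos2\pi X-\cos4\pi X)$. Writing $s_0=\sigma_0+it_0$, we
have
\begin{equation}
  |\sin\pi(s_0+X)|^2-|\sin\pi(s_0-X)|^2
  =\sin2\pi\sigma_0\sin2\pi\xi+\sinh2\pi t_0\sinh2\pi y .
\end{equation}
Hence $\partial_\xi H=\log|L|$ is positive in $\Sigma$.

If $\frac13\le X\le\frac12$, then $\sigma_0=\frac12$ and $H=0$.
Integrating $\log|L|$ from $\frac13$ gives the formula for $H(\xi)$. On
the side $\xi=\frac12$ we have $\sigma_0=\frac12$ and $t_0>y$, whence
$H=2\pi y$. On the side $\xi=0$ put $y_0=\frac1{2\pi}\arccosh\frac32$.
For $y\ge y_0$ we have $s_0=it_0$ with $0\le t_0<y$, whence $H=0$. For
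$0<y<y_0$ the point $s_0$ is real and the two sines are conjugate. Hence
$\partial_\xi H=0$ and $\partial_yH=\pi-2\beta(s_0+iy)>0$, so $H<0$
there.

It follows that $\Gamma$ is a graph over $0<y<y_0$, tending to $iy_0$ as
$y\to y_0$. Apply Green's formula to $H$ and $y$ on
$\{H<0,\ \eta<y<y_0-\eta\}$, and let $\eta\to0$. The left side of the
region contributes nothing and its top side shrinks to a point. So the
integral in \eqref{eqn:moment} equals $-\int_0^{1/2}H(\xi)\,d\xi$.
\end{proof}

\section{Proof of Theorem \ref{thm:all}}\label{sec:all}

Put $\rho=e^{-1/N}$. For $|z|=1$ we have
$|1-\rho z|^2=(1-\rho)^2+\rho|1-z|^2$, so
\begin{equation}\label{eqn:abel}
  \log|1-z|\le\log|1-\rho z|+\frac1{2N}
  =\frac1{2N}-\re\sum_{r\ge1}\frac{\rho^rz^r}r .
\end{equation}
The difference of the two sides is nonnegative and has mean $1/(2N)$ on
the circle. Let $q=e(\theta)$ and $(q)_k=\prod_{j=1}^k(1-q^j)$. For all
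$k<N$, the absolute value of $\log|(q)_k|$ is then at most
\begin{equation}
  T(\theta)=1+\sum_{r\ge1}\frac{\rho^r}r\min\big(N,\|r\theta\|^{-1}\big)
  +\sum_{j=1}^N\Big(\log\Big|\frac{1-\rho q^j}{1-q^j}\Big|
  +\frac1{2N}\Big),
\end{equation}
and $\int_0^1T\,d\theta\ll(\log N)^2$.

Cut the diagram open and use the $R$-matrix state sum (see \cite{GL}).
It has at most $N^{2n+1}$ terms. Each term is a signed monomial times a
product of $n$ weights. Each weight is a quotient involving at most five
factorials $(q)_k$ with $0\le k<N$. Therefore
$\log|J_{K,N}|\le(2n+1)\log N+5nT(\theta)$ for irrational $\theta$.
Integration proves the theorem for $n\ge1$, and for $n=0$ it is trivial.

\section{Proof of Theorem \ref{thm:zeros}}\label{sec:zeros}

The sequence in the theorem satisfies \eqref{eqn:regime}, with
\begin{equation}
  h=\frac{1+X/l}a,\qquad x=q^N,\qquad x^c=e(X).
\end{equation}
We shall write $J_N$ as the sum of two saddle point integrals and an
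error, using residues as in \cite{AH}. The difficulty is that the
amplitude $I$ is an oscillating sum of unbounded length, so the
integrals could be much smaller than the heights of their saddles
predict. We exclude this first.

Consider the curve
\begin{equation}
  \mathcal C=\{(X,w)\in\C\times\C^*:\ w+w^{-1}=2\cos2\pi X-1,\
  w\ne\pm1\}.
\end{equation}
It has $X$ as a local coordinate. It is connected, because its two
sheets are exchanged around $X=\frac13$. Near a point $P$ of
$\mathcal C$ write $w=e(s(X))$, and put $\Phi(s)=\int_{s(X)}^s\Log B$.
Then $s(X)$ is a nondegenerate critical point of $\Phi$.

A \emph{local solution} at $P$ is a sequence of functions $F(z)$,
holomorphic in $z$ and $X$, such that
\begin{equation}\label{eqn:local}
  F(qz)=b(qz)F(z),\qquad|F(z)|=e^{a\re\Phi(s)+o(a)} .
\end{equation}
Here $z=\omega e(s/c)$ with all $c$ values of $\omega$, and $(X,s)$ runs
over a fixed small neighborhood of $P$. Local solutions exist: apply
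Lemma \ref{lem:sum} to $\Log A$ for one $\omega$, and extend by the
recursion, using Lemma \ref{lem:block}.

Let $\gamma$ be a short path through $s(X)$, with endpoints independent
of $X$, which joins the two valleys of $\re\Phi$ and on which
$\re\Phi\le0$. Put
\begin{equation}
  Z_k(X)=\sum_\omega\int_\gamma z^kF(z)\,ds\qquad(k=0,1).
\end{equation}
These functions are holomorphic, and $|Z_k|\le e^{o(a)}$.

\begin{prop}\label{prop:nonvanish}
For every local solution, $a^{-1}\log|Z_0|\to0$ in $L^1$ near $P$.
\end{prop}

\begin{proof}
Call $P$ \emph{small} along a subsequence if $|Z_0|\le e^{-\eta a}$ on a
fixed neighborhood of $P$ for all late terms.

This does not depend on the choices. Indeed, the quotient of two local
solutions is invariant under $z\mapsto qz$ and has modulus $e^{o(a)}$.
As a function of $s$ it has period $h$, so it extends to a strip. By its
Fourier expansion it equals a function of $X$ alone plus
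$O(e^{-\eta a})$ near $P$. Shortening $\gamma$ also changes $Z_0$ by
$O(e^{-\eta a})$.

The set of small points is open. It is closed by the two-constants
theorem and the bound $|Z_0|\le e^{o(a)}$. Suppose it is nonempty. Then
it is all of $\mathcal C$, and we contradict this by a Wronskian
identity.

Fix $X$. Take $\gamma$ to be a segment of steepest descent through the
saddle, and let $\gamma'$ be the perpendicular segment. For
$z'=\omega'e(s'/c)$ with $s'$ near $\gamma'$, put
\begin{equation}
  U(z')=\sum_\omega\int_\gamma\frac{zF(z)}{z-z'}\,ds
\end{equation}
on one side of $\gamma$, and continue $U$ analytically across $\gamma$.
On the other side, $U$ is the same integral plus $\pm cF(z')$. Since
$|F|\ge e^{\eta a}$ near the ends of $\gamma'$, the function $U/F$ is
$O(e^{-\eta a})$ near one end and $\pm c+O(e^{-\eta a})$ near the other.

In $U(qz')$ substitute $qz$ for $z$. This displaces the ends of $\gamma$
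by $h/c$, at a cost $O(e^{-\eta a})$. Since
\begin{equation}
  \frac{b(qz)-b(qz')}{z-z'}=\frac1{qzz'}-q,
\end{equation}
we obtain
\begin{equation}
  \frac UF(qz')-\frac UF(z')
  =\frac{Z_0/(qz')-qZ_1+O(e^{-\eta a})}{F(qz')}.
\end{equation}
Integrate over $\gamma'$ and sum over $\omega'$. The left side reduces
to integrals over the displacements $h/c$ of the two ends. Hence
\begin{equation}\label{eqn:wronskian}
  \pm ch=Z_0Y_1-qZ_1Y_0+O(e^{-\eta a}),\qquad
  Y_k=\sum_{\omega'}\int_{\gamma'}\frac{ds'}{(qz')^kF(qz')},
\end{equation}
and $|Y_k|\le e^{o(a)}$.

Because $b(z)=b(1/z)$, the function $1/F(1/(qz))$ is a local solution at
the point $(X,1/w)$. Up to sign and $O(e^{-\eta a})$, its integral $Z_0$
is $Y_0$. If all points are small, \eqref{eqn:wronskian} therefore gives
$ch=O(e^{-\eta a})$. This is impossible since $ah\to1$.

So no point is small along any subsequence. By compactness for
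subharmonic functions \cite[Theorem 4.1.9]{Hormander}, every subsequence
of $a^{-1}\log|Z_0|$ has a further subsequence which either tends
locally uniformly to $-\infty$, or converges in $L^1_{\rm loc}$ to a
subharmonic $u\le0$. In the first case $P$ is small. If $u\not\equiv0$,
then $u<0$ by the maximum principle, and $P$ is small by Hartogs' lemma
(part of the same theorem). Thus $u\equiv0$.
\end{proof}

Next we compare the terms of $J_N$ with the last one.

\begin{lem}\label{lem:terms}
Let $X$ lie in a compact subset of $\Sigma$, let $0\le d<N$ and put
$\tau=d/(ca)$. For bounded $\tau$,
\begin{equation}
  \log|f_{N-1-d}/f_{N-1}|=-a\int_0^\tau\log|B(X-u)|\,du+o(a).
\end{equation}
For all $d$, the left side is at most $a(O(1)-\pi y\tau)$.
\end{lem}

\begin{proof}
We have
\begin{equation}
  f_{N-1}/f_{N-1-d}=x^{-d}\prod_{j=1}^d(1-q^j)(1-q^{2N-j}),\qquad
  |x^{-d}|=e^{2\pi ya\tau}.
\end{equation}
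Take a run of at most $ca$ consecutive factors $1-q^j$ with
$1\le j\le2N$. By Lemma \ref{lem:block}, the logarithm of the modulus of
their product is $\sum_\nu\log|1-w_\nu|+o(a)$, where
$w_\nu=w_0e(\nu h+O(1/a))$ and $|w_\nu|\le|q|$. This is a Riemann sum
for $a\int\log|1-w_0e(u)|\,du$. As $1-|q|\gg N^{-2}$, the terms with
$|\arg w_\nu|<\eta$ contribute $O(a\eta\log(1/\eta)+\log N)$. So the
Riemann sum has error $o(a)$.

The first claim follows from
$|B(X-u)|=e^{2\pi y}|1-e(u)||1-e(2X-u)|$. The second follows because the
integral of $\log|1-w_0e(u)|$ over a full period vanishes.
\end{proof}

Now fix $X_0\in\Gamma$ and let $X$ be close to $X_0$, so that $H$ is
close to $0$. Put $\Theta=|f_{N-1}|e^{-ag(X)}$. For $n\ge0$ and
$k\equiv N-1\pmod c$ we have $q^k=\omega e(s/c)$, where
\begin{equation}
  s=k(l+X)/N-l+n
\end{equation}
and $\omega$ does not depend on $k$. For fixed $n$ these values of $s$
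lie in a progression $\Lambda=s_*+h\Z$ with $s_*=iy+o(1)$. Let $P_n$ be
the sum of $f_kI(s)$ over those with $-\frac12\le\sigma<\frac12$. By
Lemma \ref{lem:terms}, there is a constant $n_0$ such that
\begin{equation}\label{eqn:periods}
  J_N=P_0+\dots+P_{n_0}+O(\Theta e^{-a}).
\end{equation}

Take $M$ from Lemma \ref{lem:M}. Its residues along $\Lambda$ obey the
same recursion as the $f_k$, so $f_k=C_n\Res_sM$. The integral of
$\log|B(X-u)|$ over a period is $2\pi y$. Comparing the two sides at
$s_*$ by Lemmas \ref{lem:M}(a) and \ref{lem:terms}, we get
\begin{equation}
  |C_n|=\Theta e^{-2\pi nya+o(a)}.
\end{equation}
For $n=0$, the index $k=N-1$ gives the zero $s_+$ of $A$, since
$b(q^N)=0$. So Lemma \ref{lem:M}(c) applies to $P_0$.

To choose contours, follow the path in $\Sigma$ on which $B$ increases
through real values from $0$. It starts at $X$ and passes through $s_0$.
Along it $ds/dB=1/(4\pi\sin2\pi s)$, so $\sigma$ increases; in
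particular $\xi<\re s_0<\frac12$. When the path reaches $t=Y$, continue
horizontally to $\sigma=\frac12$. Call the whole path $\gamma_0$. Since
$dg=\log|B|\,d\sigma$ on $\gamma_0$, the function $g$ has a strict
minimum there at $s_0$. Choose $\eta_0>0$ so small that $g_1<0$ on the
segment $[-X,-X+\eta_0]$. This is possible because $g(-X)=-g(X)<-H$.

Let $Q$ be the rectangle $-\xi+\eta_0\le\sigma\le\sigma_1$, $|t|\le Y$,
where $\sigma_1=\re s_0$ if $n=0$ and $\sigma_1=\frac12$ otherwise. Let
$Q_1$ be the part of $-\frac12\le\sigma\le-\xi+\eta_0$, $t\le Y$ lying
above $-\gamma_0$ and the segment $[-X,-X+\eta_0]$. Move the vertical
sides by $O(1/a)$, where necessary, so that they pass midway between
points of $\Lambda$. On $\Lambda$ the function $e(u_-)$ is a constant
$\epsilon$, of modulus $e^{-4\pi ya+o(a)}$. The residue theorem gives
\begin{equation}\label{eqn:contour}
  \frac{2\pi i\,P_n}{C_n}=\int_{\partial Q}MI\,ds
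  +\frac1{1-\epsilon}\int_{\partial Q_1}M_1I\,ds .
\end{equation}
We estimate the pieces by Lemma \ref{lem:M} and \eqref{eqn:AB}.

\begin{enumerate}
\item On the line $\sigma=-\xi+\eta_0$, formula \eqref{eqn:arg} shows
that $0<\partial_tg<2\pi$ for $t<y$ and $\partial_tg<0$ for $t>y$. So
for $t\le-y$ we have $g\le g(-X+\eta_0)<0$. For $t\ge-y$ the two
contours overlap, and the net integrand is
$MI(\epsilon-e(u_-))/(1-\epsilon)$. Its height is at most
$g-2\pi\min(t+y,2y)\le g(-X+\eta_0)<0$.

\item On the left side of $Q_1$ we have $g_1\le-\pi y(1-2\xi)<0$, by
\eqref{eqn:odd} and \eqref{eqn:half}. On its top side $g_1<0$ by
\eqref{eqn:far}.

\item On $-\gamma_0$ the height $g_1(s)=-g(-s)$ has a strict maximum
$-H$ at $-s_0$.

\item Let $n\ge1$. On the horizontal sides of $Q$ the height increases
with $\sigma$. So on these sides and on the right side it is at most
$\pi y(1+2\xi)<2\pi y$, by \eqref{eqn:half}.

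\item Let $n=0$. On the horizontal sides of $Q$ we have $g<0$, by
\eqref{eqn:far}. On the right side, $\im B$ increases with $t$ and
vanishes at $s_0$. Since $\partial_tg=-\arg B$, the height has a strict
maximum $H$ at $s_0$.
\end{enumerate}

It follows that $P_n=O(\Theta e^{-\eta a})$ for $n\ge1$. In $P_0$, only
short arcs through $s_0$ and $-s_0$ contribute more than
$O(\Theta e^{-\eta a})$. By Lemma \ref{lem:M}(c), the functions
$M/M(s_0)$ and $M_1/M_1(-s_0)$ extend by the recursion to local
solutions at these two points. In view of the definition of $I$, their
integrals against $I$ over the arcs equal the corresponding $Z_0$, up to
$O(e^{-\eta a})$. Thus, with $Z_0^\pm$ denoting these two integrals,
\begin{equation}
  J_N/\Theta=c_+Z_0^++c_-Z_0^-+O(e^{-\eta a}),\qquad
  |c_\pm|=e^{\pm aH+o(a)},
\end{equation}
uniformly for $X$ in a fixed neighborhood of $X_0$.

By Proposition \ref{prop:nonvanish}, and since $H\ne0$ almost
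everywhere, $a^{-1}\log|J_N/\Theta|$ tends to $|H|$ in measure. It is
uniformly bounded above. It is also subharmonic, because $f_{N-1}$ has
no zeros in $0<|q|<1$ and $g(X)=\lambda(2X)+\pi y$ is harmonic. So the
convergence holds in $L^1_{\rm loc}$. Taking Laplacians, we find that
the zeros, with mass $1/a$, converge to
\begin{equation}
  \mu=\frac1{2\pi}\Delta|H|=\frac1\pi|\nabla H|\,|dX|\Big|_\Gamma .
\end{equation}
Formula \eqref{eqn:moment} completes the proof.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Put $R=(\log N)^5$. Fractions $p/c$ are reduced and taken modulo $1$,
and $\phi$ is Euler's function. We shall use
\begin{equation}\label{eqn:farey}
  \sum_{c\le N/R^2}\frac{\phi(c)}{c^2}\log\frac N{cR^2}
  \sim\frac3{\pi^2}(\log N)^2 .
\end{equation}

Suppose $c\nmid r$ and put $d=c/\gcd(r,c)$. As $p$ varies, $rp/c$ takes
values $j/d\notin\Z$, each at most $c/d$ times. Hence, for $n\ge1$,
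\begin{equation}\label{eqn:mean}
  \sum_p\min\big(n,\|rp/c\|^{-1}\big)\ll c\log2n .
\end{equation}
In particular $\sum_pS(p/c)\ll c(\log2c)^2$. Call $p/c$ \emph{good} if
$S(p/c)\le(\log N)^4$. For each $c\le N$, only $O(c/(\log N)^2)$
fractions are not good.

We begin with the lower bound. Since $J_N$ has integer coefficients,
Jensen's formula gives
\begin{equation}
  \m(J_N)\ge\sum_{J_N(q)=0,\ 0<|q|<1}\log\frac1{|q|}.
\end{equation}
Fix $\varepsilon>0$. Choose a compact neighborhood
$\mathcal K\subset\Sigma$ of a subarc of $\Gamma$ carrying a proportion
greater than $1-\varepsilon$ of $\int y\,d\mu$. For good $p/c$ and
$R\le l\le N/(cR)$, consider the image of $\mathcal K$ under
$X\mapsto e(p/c+(l+X)/(Nc))$. On it $\log(1/|q|)=2\pi y/(Nc)$. Theorem
\ref{thm:zeros} applies to every sequence of such data with
$N\to\infty$, and therefore applies uniformly. For large $N$, the zeros
in this image thus contribute at least
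\begin{equation}
  (1-\varepsilon)\,\frac{2\pi a}{Nc}\cdot\frac{\V}{4\pi^3}
  =(1-\varepsilon)\,\frac{\V}{2\pi^2c^2l}.
\end{equation}
The complex conjugate of the image contributes the same amount.

All these sets are disjoint for large $N$. Indeed, if two of them meet,
comparing $|q|$ shows that their denominators satisfy $c\asymp c'$.
Their arguments, divided by $2\pi$, lie within $O(1/(c^2R))$ of
fractions with these denominators, so the fractions coincide. Then so do
the sets. Summing over $l$, $p$ and $c$ and using \eqref{eqn:farey}, we
obtain
\begin{equation}\label{eqn:lower}
  \liminf_{N\to\infty}\frac{\m(J_N)}{(\log N)^2}\ge\frac{3\V}{\pi^4}.
\end{equation}

For the upper bound let $q=e(\theta)$, with $\theta$ irrational. Given
$p/c$, write $\theta=p/c+\delta$ and $a=1/(c^2|\delta|)$. The
\emph{window} of $p/c$ is the set
\begin{equation}
  \frac R{Nc}\le|\delta|\le\frac1{c^2R}.
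\end{equation}
By complex conjugation it is enough to treat $\delta>0$ in the windows.
There we put $h=1/a$, $X=Nc\delta$ and
\begin{equation}
  v(X)=\frac{V(2\pi\|X\|)}{2\pi}.
\end{equation}
The function $v$ has period $1$ and mean $\V/(2\pi^2)$. Call $r$
\emph{resonant} if $c\mid r$ and $r\le1/(2\delta)$. With $\rho=e^{-1/N}$
as before, put
\begin{equation}
  \Omega=\log N+\sum_{r\text{ not resonant}}\frac{\rho^r}r
  \min\big(N,\|r\theta\|^{-1}\big).
\end{equation}

The next lemma contains the cancellation mentioned in the introduction.
Near $q=1$, L\^e and Tran \cite{LT} treated the same alternation of
signs by pairing terms.

\begin{lem}\label{lem:window}
In every window, $\log|J_N|\le O(a+\Omega)$. If $p/c$ is good and the
distance from $X$ to $\frac12\Z$ is bounded below, then uniformly
\begin{equation}
  \log|J_N|\le a\big(v(X)+o(1)\big)+O(\Omega).
\end{equation}
\end{lem}

\begin{proof}
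We have $|f_k|=\prod_{0<|j|\le k}|1-xq^j|$. For $k\le N$, inequality
\eqref{eqn:abel} gives
\begin{equation}
  \log|f_k|\le O(\Omega)+\sum_{r\text{ resonant}}\frac1r
  \Big|\frac{\sin(2k+1)\pi r\delta}{\sin\pi r\delta}\Big| .
\end{equation}
The last sum is $O(\sum_{c\mid r}1/(r^2\delta))=O(a)$, which proves the
first claim. If $k=k_n=\lfloor n/(c\delta)\rfloor$ with $n\in\Z$, each
quotient of sines is $O(1)$. Hence $\log|f_{k_n}|\le O(\Omega)$.

Replacing $x$ by $1/x$ if necessary, and $X$ by $\|X\|$, we may assume
$0<X<\frac12$. Section \ref{sec:calc} then applies with $y=0$. Group the
terms from $k_n$ onward into blocks of length $c$. Use the coordinate
$s=kc\delta-n$, whose first value is $s_*=O(1/a)$. We treat the two
halves of the period $0\le s\le1$ separately.

The blocks with $0\le s\le\frac12$ have total
\begin{equation}
  \frac{f_{k_n}}{2\pi i\Res_{s_*}M}\int_{\partial Q}MI\,ds,
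\end{equation}
where $Q$ is the rectangle $0\le\sigma\le\frac12$, $|t|\le Y$, with its
vertical sides adjusted as before. We have $g(it)=-\pi|t|$ and
$g(\frac12+it)=0$. On the horizontal sides $g$ increases with $\sigma$.
So $g\le0$ on $\partial Q$, and by Lemma \ref{lem:M} the total is at
most $|f_{k_n}|e^{o(a)}$ in modulus.

For $\frac12\le s\le1$ we estimate term by term. By \eqref{eqn:AB} and
\eqref{eqn:partial},
\begin{equation}
  \log|f_k/f_{k_n}|\le a\int_0^s\log|B(u)|\,du+o(a)=-ag(1-s)+o(a).
\end{equation}
On $[0,\frac12]$ the function $B$ is increasing, $g'=\log|B|$, and $g$
vanishes at both ends. So the minimum of $g$ there is $g(s_0)$ if
$X<\frac13$, and $0$ otherwise. In both cases it equals $-v(X)$, by
Lemma \ref{lem:H}. Adding up at most $N$ terms and $N$ half-periods
proves the lemma.
\end{proof}

The error $\Omega$ is negligible on average. To see this, fix $c$ and
$\delta_0>0$. If $r$ is not resonant for some
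$\delta\in[\delta_0,2\delta_0]$, then
\begin{equation}
  \sum_p\int_{\delta_0}^{2\delta_0}
  \min\big(N,\|rp/c+r\delta\|^{-1}\big)\,d\delta\ll c\delta_0\log N .
\end{equation}
Indeed, let $d=c/\gcd(r,c)$. If $r\delta_0<1/(4d)$, then $d\ge2$ and
$\|rp/c+r\delta\|\ge\frac12\|rp/c\|$, so \eqref{eqn:mean} applies.
Otherwise the intervals $j/d+r[\delta_0,2\delta_0]$, for $j$ modulo $d$,
cover each point of $\R/\Z$ at most $O(dr\delta_0)$ times, and the bound
follows again. Summing over $r$, over dyadic $\delta_0\le1/(c^2R)$ and
over $c$, we find that the integrals of $\Omega$ over all windows add up
to $O((\log N)^3/R)=o(1)$.

For the main term, the two halves of one window give
\begin{equation}
  2\int a\,v(Nc\delta)\,d\delta=\frac2{c^2}\int_R^{N/(cR)}v(X)\frac{dX}X
  =\frac1{c^2}\Big(\frac{\V}{\pi^2}\log\frac N{cR^2}+O(1)\Big).
\end{equation}
By the first claim of the lemma, the fractions which are not good
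contribute $O(1)$ in all. Likewise, the points with $X$ within $\eta$ of
$\frac12\Z$ contribute $O(\eta(\log N)^2+\log N)$. Letting $\eta\to0$
and using \eqref{eqn:farey}, we see that the integral of $\log|J_N|$
over the union of the windows is at most
\begin{equation}\label{eqn:upper}
  \Big(\frac{3\V}{\pi^4}+o(1)\Big)(\log N)^2 .
\end{equation}

It remains to bound the rest of the circle.

\begin{lem}\label{lem:rest}
The integral of $\log|J_N|$ over the complement of the windows is at
most $O(\log N\log\log N)$.
\end{lem}

\begin{proof}
Let $p'$ be the inverse of $p$ modulo $c$. Let $D_n$ be the supremum
over $u\in\R$ of $|\sum_{\nu=1}^n(\{u+\nu p'/c\}-\frac12)|$, and put
\begin{equation}
  W(p/c)=1+\sum_{0<n<c}D_n/n^2 .
\end{equation}
For $n<c$, the inequalities of Koksma and Erd\H os--Tur\'an
\cite[Chapter 2]{KN} give
$D_n\ll1+\sum_{r\le n}r^{-1}\min(n,\|rp'/c\|^{-1})$. By
\eqref{eqn:mean}, $\sum_pW(p/c)\ll c$.

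We claim that, if $|\delta|<1/c^2$, then for all $u\in\R$
\begin{equation}\label{eqn:sudler}
  \sum_{j=0}^{c-1}\log|2\sin\pi(u+j\theta)|\le O\big(1+W(p/c)/a\big).
\end{equation}
We may assume $c\ge4$. Write $u=\nu_0/c+u_0$ with $|u_0|\le1/(2c)$. Then
$u+j\theta\equiv\nu/c+u_0+j\delta$, where $\nu\equiv\nu_0+jp\pmod c$.
Equivalently, $j=j(\nu)=c\{(\nu-\nu_0)p'/c\}$. The three sines with
$\nu\equiv0,\pm1$ are $O(1/c)$, while
$\prod_{\nu=2}^{c-2}2\sin(\pi\nu/c)\ll c^3$. The function
$\log\sin\pi u$ is concave on $(0,1)$, so it lies below its tangent at
$\nu/c$. The left side of \eqref{eqn:sudler} is therefore at most
\begin{equation}
  O(1)+\pi\sum_{\nu=2}^{c-2}\big(u_0+j(\nu)\delta\big)\cot\frac{\pi\nu}c .
\end{equation}
The cotangents sum to zero, so we may drop $u_0$ and replace $j(\nu)$ by
$j(\nu)-c/2$. Summing by parts from each end up to $c/2$ bounds the sum
by $O(c^2|\delta|W(p/c))$. This proves \eqref{eqn:sudler}.

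Expand $k\le N$ greedily as a sum of denominators $c$ of convergents of
$\theta$. Each $c$ is used at most $\min(a,N/c)$ times. Applying
\eqref{eqn:sudler} to the factors $1-xq^j$ and $1-xq^{-j}$ of $f_k$, we
get
\begin{equation}
  \log|J_N|\le\log N+O\Big(\sum_{c\le N,\ |\theta-p/c|<1/c^2}
  \big(\min(a,N/c)+W(p/c)\big)\Big).
\end{equation}
The terms $W(p/c)$ integrate to $O(\log N)$. Outside the window of $p/c$
we have $|\delta|<R/(Nc)$ or $|\delta|>1/(c^2R)$. Over these two ranges,
with $|\delta|<1/c^2$, the integral of $\min(a,N/c)$ is
$O(c^{-2}\log R)$. Summation over $p$ and $c\le N$ proves the lemma.
\end{proof}

Together, \eqref{eqn:lower}, \eqref{eqn:upper} and Lemma \ref{lem:rest}
give \eqref{eqn:main}.

\section{Concluding remarks}

The lower bound used only the zeros near the arcs of Theorem
\ref{thm:zeros}, and it agrees with the upper bound. Hence, in the sum
of $\log(1/|q|)$ over the zeros inside the unit disc, all other zeros
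together contribute $o((\log N)^2)$.

For a general knot we have proved only the upper bound of Theorem
\ref{thm:all}. The sums over fractions in Section \ref{sec:main} have
nothing to do with the knot, however. What is special to $E$ is that
\eqref{eqn:habiro} is a single sum, for which contours can be written
down. This suggests the following.

\begin{conj}
For every knot $K$ the limit of $\m(J_{K,N})/(\log N)^2$ exists. It is
positive if and only if the complement of $K$ has positive simplicial
volume.
\end{conj}

We do not expect the limit to be proportional to the simplicial volume
in general. Already for $E$ it is an average over cone structures, in
which the complete hyperbolic structure is only an endpoint.

\end{document}
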